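# Edge universality classes of a multichannel random Schrödinger operator: from an exact Dyson equation to the Kingman simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the spectral-edge scaling limits of the $N$-channel Schrödinger operator with Hermitian white noise ($\beta=2$) and an arbitrary transverse Hamiltonian. The averaged Green functions obey a closed system of differential equations in the energy, an exact form of the self-consistent Born approximation. After an explicit rescaling, the self-energy depends only on a probability vector $p$ of channel weights. We prove that this dependence extends to a continuous one-to-one map on the Kingman simplex, with error bounds that are independent of $N$ and hold at real energies. Halperin's profile and the Painlevé I profile known for equal thresholds are two points of this family. The latter is the limit if and only if the largest weight tends to zero. The error is then of exact order $\sum_np_n^{7/5}$, and we compute it. Other points describe a transition of Baik–Ben Arous–Péché type and critical wires with infinitely many relevant channels.

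---

For a single channel, the density of states (DOS) in a white-noise potential is given by Airy functions [1]. Fyodorov and Le Doussal [2] recently extended this solution to $N$ channels mixed by Hermitian white noise. They obtained an Airy Hankel determinant and, using the asymptotics of Bleher and Deaño [3], found that the large-$N$ edge is described by a tritronquée solution of Painlevé I. Fyodorov [4] then treated all three Dyson classes, and Grabsch [5] obtained the individual Lyapunov exponents at $\beta=2$.

In these works all channels open at the same energy. In a wire with transverse structure each mode has its own threshold, and the orthogonal polynomials behind the edge analysis are no longer available. This raises two questions: when does the Painlevé I edge survive, and what can replace it?

Here we answer both for arbitrary thresholds at $\beta=2$. Several ingredients are known. The finite-$N$ solution is Kontsevich's integral [6] with a general source. Bertola and Cafasso [7] proved that this integral converges to tau functions of the Painlevé I hierarchy for specially tuned complex sources. Our differential system rests on the Gel'fand–Dikii identity [8] and is known in integrable theory as a multicomponent Painlevé XXXIV system [9]. Edge limits labelled by infinite sequences occur for Wishart matrices [10]. What we add is a classification over all real thresholds, with uniform and sharp error bounds.

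Consider on the whole line
$$
\mathcal H=-\partial_x^2I_N+A+W(x),\qquad
\langle W_{ij}(x)W_{kl}(x')\rangle=2T\delta_{il}\delta_{jk}\delta(x-x'),
\tag{1}
$$
with $T=J^2/(2N)$. By unitary invariance, any Hermitian $A$ can be taken diagonal, with thresholds $a_1\le\dots\le a_N$. For $s=-E$ in the upper half-plane $\mathbb C_+$, define
$$
g_n(s)=\big\langle(\mathcal H+s)^{-1}_{nn}(x,x)\big\rangle,\qquad
\Sigma(s)=2T\sum_ng_n(s)=2T\int\frac{\rho(E')\,dE'}{E'+s},
$$
where $\rho$ is the DOS per unit length. For all $N$, $A$ and $T$ we show (End Matter) that
$$
4\,(s+a_n-\Sigma)\,g_n^2+T^2\big(g_n'^{\,2}-2g_ng_n''\big)=1 ,
\tag{2}
$$
with primes denoting $\partial_s$. Without the $T^2$ term this is the self-consistent Born approximation. That one term therefore accounts for all crossed diagrams and for the Lifshitz tail.

The Born approximation fixes the location and scale of the edge. Let $U_*>-a_1$ be the unique solution of
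$$
\sum_n\kappa_n^{-3}=\frac2T,\qquad \kappa_n=\sqrt{U_*+a_n},
\tag{3}
$$
and put
$$
E^*=-U_*-T\sum_n\kappa_n^{-1},\qquad
\mu=\Big(\sum_n\kappa_n^{-5}\Big)^{-2/5},\qquad
p_n=\frac{\kappa_n^{-5}}{\sum_m\kappa_m^{-5}} .
\tag{4}
$$
We introduce edge variables by
$$
E=E^*-\frac{T}{\sqrt\mu}\,z,\qquad s-\Sigma=U_*+\mu\,u(z),\qquad g_n=\frac{R_n(z)}{\sqrt\mu}.
\tag{5}
$$
For real $z$ the DOS is $\rho(E)=\frac{\mu}{2\pi T}\operatorname{Im}u(z)$. With $b_n=\kappa_n^2/\mu=p_n^{-2/5}$, Eq. (2) and the definition of $\Sigma$ become, without approximation,
$$
4(u+b_n)R_n^2+R_n'^{\,2}-2R_nR_n''=1,
\tag{6}
$$
$$
z=\frac{p_0}{8}\,(3u^2-u'')+\sum_{n\ge1}\Big[2R_n-\frac1{b_n^{1/2}}+\frac{u}{2b_n^{3/2}}\Big].
\tag{7}
$$
Here $p_0:=1-\sum_{n\ge1}p_n$, which vanishes for every finite wire. Every finite probability vector arises from some wire: take $a_n=\mu b_n$ with $\mu^{3/2}=\frac T2\sum_nb_n^{-3/2}$.

We keep the $p_0$ term because Eqs. (6) and (7) make sense on the whole Kingman simplex [11],
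$$
\nabla=\Big\{p_1\ge p_2\ge\dots\ge0:\ \sum_{n\ge1}p_n\le1\Big\},
$$
if channels with $p_n=0$ are omitted. This set is compact under coordinatewise convergence, and finite wires are dense in it.

A *Pick function* is a holomorphic map of $\mathbb C_+$ into itself. We call $(u,R_n)$ a *Pick solution* if $u$ and all $-R_n$ are Pick functions, as they are for a finite wire. Our main result has four parts, proved in the Supplemental Material. In them, $\mathcal K$ is any compact subset of the closed upper half-plane.

**(i) Existence and uniqueness.** *For each $p\in\nabla$, Eqs. (6) and (7) have exactly one Pick solution. Its component $u_p$ continues analytically across the real axis. For $p=0$ it is the tritronquée solution $u_0\sim\sqrt{8z/3}$ of the Painlevé I equation $u''=3u^2-8z$.*

**(ii) Uniform continuity.** *There is a constant $C_{\mathcal K}$, depending only on $\mathcal K$, such that for all $p,q\in\nabla$*
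$$
\max_{\mathcal K}|u_p-u_q|\le C_{\mathcal K}\sum_{n\ge1}\big|p_n^{7/5}-q_n^{7/5}\big| .
\tag{8}
$$

**(iii) Distinctness.** *If $u_p=u_q$, then $p=q$. For $p\neq0$, no real affine changes of $z$ and $u$ turn $u_p$ into a solution of Painlevé I.*

**(iv) First correction.** *With $\chi=\sum_{n\ge1}p_n^{7/5}$, uniformly on $\mathcal K$ and in $p$,*
$$
u_p=u_0+\chi\,v+O\Big(\sum_{n\ge1}p_n^{9/5}\Big),
\tag{9}
$$
$$
v=\frac{20z-2u_0^2+hu_0'}{14},\qquad h=\frac{u_0'^{\,2}-2u_0^3+16zu_0}{16}.
$$
*The function $\operatorname{Im}v$ does not vanish identically on the real axis.*

Since $p_n\le1/n$, the right side of (8) tends to zero under coordinatewise convergence. Hence every sequence of wires has a subsequence whose rescaled DOS converges locally uniformly to some $\operatorname{Im}u_p$, and every $p\in\nabla$ occurs. The rescaled self-energy converges if and only if the weights converge. In particular,
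$$
u\to u_0\quad\Longleftrightarrow\quad p_1\to0 .
\tag{10}
$$
This is the analogue of Lindeberg's condition, and (8) is the corresponding Berry–Esseen bound.

For $A=0$ one has $p_n=1/N$ and $U_*=s_J^2/4$, where $s_J=(2J^2)^{1/3}$. With $E=-\frac34s_J^2+s_J^2N^{-4/5}X$, Eq. (9) gives
$$
\rho(E)=\frac{N^{3/5}}{2\pi s_J}\operatorname{Im}\Big[u_0(-2X)+N^{-2/5}v(-2X)+O(N^{-4/5})\Big].
\tag{11}
$$
The first term is the result of Ref. [2], whose $y_1$ satisfies $u_0(z)=2^{9/5}\,\overline{y_1(-2^{2/5}z)}$ for real $z$. The second term is its finite-$N$ correction.

We give three applications, with $J$ fixed (End Matter).

*Generic thresholds.*— Suppose that for some fixed $\eta>0$
$$
\frac{J^2}{4N}\sum_n(a_n-a_1+\eta)^{-3/2}\ge1 .
\tag{12}
$$
Then the edge is of Painlevé I type, with window $N^{-4/5}$ and error $O(N^{-2/5})$. The thresholds need not have a limiting distribution.

*A few low channels.*— Let $N-r$ thresholds vanish, and let the other $r$ equal $-\frac14s_J^2(1-\alpha_jN^{-2/5})$, with $\alpha_1\le\dots\le\alpha_r$ fixed. The limit is $u_p$ with
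$$
p_j=\frac{(\zeta+\alpha_j)^{-5/2}}{1+\sum_k(\zeta+\alpha_k)^{-5/2}},\qquad
\sum_j(\zeta+\alpha_j)^{-3/2}=\frac32\,\zeta .
\tag{13}
$$
For $r=1$ this runs from Painlevé I ($\alpha_1\to+\infty$) to Halperin's profile ($\alpha_1\to-\infty$). It is a counterpart for wires of the transition of Ref. [12].

*A $d$-dimensional cross-section.*— Take the Weyl law $a_n=(n/N)^{2/d}$. For $d\le3$ the limit is always Painlevé I. For $d>3$ there is a critical disorder $J_c^2=4(1-3/d)$, above which the limit is Painlevé I and below which it is Halperin's. At $J=J_c$ it is Painlevé I if $d\ge5$. If $3<d<5$, the critical profile has infinitely many nonzero weights,
$$
p_n\propto(\zeta+n^{2/d})^{-5/2},\qquad
\sum_{n\ge1}\big[(\zeta+n^{2/d})^{-3/2}-n^{-3/d}\big]=-\zeta_{\rm R}(3/d),
\tag{14}
$$
where $\zeta_{\rm R}$ is Riemann's function and $p_0=0$.

Two facts drive the proof. First, the derivatives of a Pick function are bounded by its imaginary part. This controls the derivative terms in (6) for all channels at once. Second, moving a threshold acts on $u$ through the KdV hierarchy, and the choices (3) and (4) cancel the leading flows. The first surviving one gives the exponent $7/5$.

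In summary, the edge of the unitary white-noise wire has one universality class for each point of the Kingman simplex, and Painlevé I is the class in which no channel keeps a finite weight. Statement (iii) concerns the complex self-energy, which contains both the DOS and the energy derivative of the total Lyapunov exponent. We do not treat $\beta=1,4$, for which the Wronskian used below is not available, or the band-matrix conjecture of Ref. [2].

## End Matter

Measuring lengths in $T^{-1/3}$ and energies in $T^{2/3}$, we set $T=1$ in Parts A and B.

*A. From the Riccati flow to the Airy Wronskian.*— We first extend the formula of Refs. [2,4] to general $A$. Let $M$ be any matrix with $\operatorname{Im}M\ge\eta>0$; eventually $M=A+s$. For $Y''=(M+W)Y$, the matrix $Z=Y'Y^{-1}$ obeys
$$
Z'=M+W-Z^2 .
$$
Vector solutions satisfy $(\operatorname{Im}\psi^\dagger\psi')'\ge\eta|\psi|^2$. Hence the flow preserves $\mathfrak S=\{\operatorname{Im}Z>0\}$ and is holomorphic in its initial value.

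Put $B(x)=\int_0^xW$ and $\Theta=1+\|M\|^{1/2}+\max_{[-1,0]}\|B\|$. With $\hat\psi=\psi'-B\psi$, the equation reads
$$
\psi'=\hat\psi+B\psi,\qquad \hat\psi'=(M-B^2)\psi-B\hat\psi .
$$
On an interval of length $c/\Theta$ this is a small perturbation of free motion, so
$$
\int_{-1}^0|\psi|^2\ge c\,\Theta^{-3}\big(|\psi(0)|^2+|\psi'(0)|^2\big).
$$
Therefore every $Z(-1)\in\mathfrak S$ is sent to a point with
$$
\operatorname{Im}Z(0)\ge c\eta\,\Theta^{-3},\qquad \|Z(0)\|\le C\Theta^3/\eta .
\tag{15}
$$

Each unit interval thus maps $\mathfrak S$ into a compact subset, and is a strict contraction of the Carathéodory metric [13]. The contraction factors are independent and identically distributed. The flow started at $-\infty$ therefore converges almost surely to a stationary $Z(x)$, independent of the initial value. This is the Weyl matrix of the left half-line. By (15), $Z$ and $(\operatorname{Im}Z)^{-1}$ have all moments, locally uniformly in $M$.

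To compute averages we use the integration-by-parts argument of complex Langevin dynamics [14]. Let $\gamma:\mathbb R\to\{\operatorname{Im}\lambda\ge1\}$ be smooth, affine near each end, and run from $e^{2\pi i/3}\infty$ to $+\infty$. On the contour $\mathcal C=\{\gamma(X):X=X^\dagger\}$ put
$$
d\omega=e^{S}dZ,\qquad S=\operatorname{Tr}(MZ-Z^3/3),\qquad K(M)=\int_{\mathcal C}d\omega .
$$
The function $K$ is entire. On holomorphic functions the generator of the flow is $L=e^{-S}\sum_{ij}\partial_{ji}\,e^S\,\partial_{ij}$.

Let $\phi$ be bounded and holomorphic on $\mathfrak S$, and let $\phi_x(Z_0)$ be the mean of $\phi$ after the flow has run a distance $x$ from $Z_0$. Then $\phi_x$ is bounded and holomorphic, and $\partial_x\phi_x=L\phi_x$. Since $\operatorname{Im}Z\ge1$ on $\mathcal C$, Cauchy's estimates bound its derivatives there. Stokes' theorem now shows that $\int\phi_x\,d\omega$ is independent of $x$. Letting $x\to\infty$ gives $\langle\phi(Z)\rangle K(M)=\int\phi\,d\omega$. In particular,
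$$
\langle e^{i\operatorname{Tr}QZ}\rangle\,K(M)=K(M+iQ),\qquad Q\ge0 .
\tag{16}
$$

The Harish-Chandra–Itzykson–Zuber and Andréief formulas give, as in Ref. [6],
$$
K(A+s)={\rm const}\cdot\frac{\tau(s)}{\prod_{m<n}(a_n-a_m)},\qquad
\tau=\det_{n,k}\big[f^{(k-1)}(s+a_n)\big],
\tag{17}
$$
where $f(m)=\int_\gamma e^{m\lambda-\lambda^3/3}d\lambda\propto\operatorname{Ai}(m)+i\operatorname{Bi}(m)$. Thus $K\not\equiv0$. By (16), a zero with $\operatorname{Im}M>0$ would force $K\equiv0$, so there is none. Differentiating (16) yields $\langle\operatorname{Tr}Z\rangle=\partial_s\log K$.

*B. The closed equation.*— Let $\tilde Z\in\mathfrak S$ be the Weyl matrix of the right half-line, so that $-\tilde Z'=M+W-\tilde Z^2$. The local Green function is $G=(Z+\tilde Z)^{-1}$. It has $\operatorname{Im}G<0$, which gives the Pick property, and it obeys $G'=ZG-G\tilde Z$.

The derivative $\dot Z=\partial Z/\partial a_n$ obeys $\dot Z'=\Pi_n-Z\dot Z-\dot ZZ$, where $\Pi_n$ projects on channel $n$. As in the standard proof of the Thouless formula [15],
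$$
(\operatorname{Tr}G\dot Z)'=G_{nn}-\operatorname{Tr}\dot Z .
$$
All terms are integrable by (15) and Cauchy's estimates. Stationarity therefore gives
$$
g_n=\partial_s\partial_{a_n}\log K,\qquad U:=s-\Sigma=s-2\partial_s^2\log K .
\tag{18}
$$

From now on primes denote $\partial_s$. Take the $a_n$ distinct, and let $\tau_n$ be the Wronskian with channel $n$ omitted. By Crum's theorem [16], $\varphi=\tau/\tau_n$ solves $\varphi''=(U_n+a_n)\varphi$, where $U_n=s-2(\log\tau_n)''$ does not depend on $a_n$. Hence $j=\varphi\dot\varphi'-\varphi'\dot\varphi$ satisfies $j'=\varphi^2$, and (18) reads $g_n=j/\varphi^2$.

Since $U=U_n-2(\log\varphi)''$, both $1/\varphi$ and $j/\varphi$ solve $\psi''=(U+a_n)\psi$, and their Wronskian is one. The product $g_n$ of two such solutions obeys $4(U+a_n)g_n^2+g_n'^2-2g_ng_n''=1$. This is Eq. (2). Coinciding thresholds follow by continuity.

*C. The three applications.*— Equation (3) reads $\sum_n\kappa_n^{-3}=4N/J^2$. Condition (12) gives $\kappa_1^2\ge\eta$, and Jensen's inequality gives $\sum_n\kappa_n^{-5}\ge N(4/J^2)^{5/3}$. Thus $\mu\asymp N^{-2/5}$, $p_1=O(1/N)$ and $\chi\le p_1^{2/5}=O(N^{-2/5})$.

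For the low channels, put $U_*=\frac14s_J^2(1+\zeta N^{-2/5})$. Equation (3) becomes
$$
(N-r)(1+\zeta N^{-2/5})^{-3/2}+N^{3/5}\sum_j(\zeta+\alpha_j)^{-3/2}=N .
$$
The left side is monotone in $\zeta$, so the root converges to that of (13). Equation (4) then gives the weights.

For the Weyl law, (12) holds at large $N$ whenever $\frac{J^2}4\int_0^1t^{-3/d}dt>1$. This covers $d\le3$ and $J>J_c$. Otherwise put $U_*=\zeta N^{-2/d}$. Equation (3) becomes
$$
\sum_{n\le N}\big[(\zeta+n^{2/d})^{-3/2}-n^{-3/d}\big]
=\Big(\frac{J_c^2}{J^2}-1\Big)\frac{N^{1-3/d}}{1-3/d}-\zeta_{\rm R}(3/d)+o(1).
$$
The right side is positive, so $-1<\zeta<0$, and the terms with $n\ge2$ are $O(n^{-5/d})$.

For $J<J_c$ the first term must supply the right side. Then $(1+\zeta)^{-5/2}\asymp N^{5/3-5/d}$, which dominates $\sum_{n\le N}n^{-5/d}$, so $p_1\to1$. For $J=J_c$ and $d<5$ the series converges, which gives (14). For $J=J_c$ and $d\ge5$ it diverges at every fixed $\zeta<0$. Hence $\zeta\to0$ and $p_1\to0$.

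# Supplemental Material

We write $y=\operatorname{Im}z$. The constants $C,c>0$ never depend on $p$, $N$ or $n$. We often drop the channel index, and use $b\ge1$ throughout.

## I. Bounds in the upper half-plane

Let $(u,R_n)$ be any Pick solution, for any $p\in\nabla$. By Nevanlinna's representation, every Pick function $H$ satisfies
$$
|H^{(k)}(z)|\le k!\,y^{-k}\operatorname{Im}H(z),\qquad k\ge1,
\tag{S1}
$$
and $y\operatorname{Im}H(iy)$ is nondecreasing in $y$.

### A. Comparison with the Born approximation

Put $1/(4R^2)=b+w$ and $\delta=u-w$. Equation (6) gives
$$
\delta=\frac{R''}{2R}-\frac{R'^2}{4R^2}
=-\frac{w''}{4(b+w)}+\frac{5w'^2}{16(b+w)^2}.
\tag{S2}
$$
The first form and (S1) give $|\delta|\le5/(4y^2)$. By Cauchy's estimates, $\delta^{(k)}=O(y^{-2-k})$.

Consider a point where $\Lambda:=y^2\operatorname{Im}u\ge\Lambda_0$, with $\Lambda_0$ a large absolute constant. There $\operatorname{Im}w>0$, $|b+w|\asymp|b+u|$ and $|w^{(k)}|\le Cy^{-k}\operatorname{Im}u$ for $k=1,2$. Also $2R=(b+w)^{-1/2}$ with the principal root, because $\operatorname{Im}R<0$. The second form of (S2) now gives
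$$
|\delta|\le \frac{C\operatorname{Im}u}{y^2|b+u|}.
$$
Inserting this into (7),
$$
|z-F(u)|\le C\,\frac{\operatorname{Im}u}{y^2}\,\sigma(u),\qquad
\sigma(u)=p_0+\sum_n|b_n+u|^{-5/2},
\tag{S3}
$$
where
$$
F(u)=\tfrac38p_0u^2+\sum_n\big[(b_n+u)^{-1/2}-b_n^{-1/2}+\tfrac12ub_n^{-3/2}\big].
$$

Using $(b+u)^{-1/2}=\pi^{-1}\int_b^\infty(t-b)^{-1/2}(t+u)^{-1}dt$, we write
$$
F(u)=u\Psi(u),\qquad \Psi(u)=\int\phi_\theta(u)\,m(d\theta),\qquad \phi_\theta(u)=\frac u{1+\theta u}.
$$
The measure $m$ lives on $[0,1]$ and has total mass $3/8$. It has an atom $3p_0/8$ at $\theta=0$, and each channel contributes $\pi^{-1}(t-b)^{-1/2}t^{-3}dt$ at $\theta=1/t$, $t>b$.

We have $\operatorname{Im}\Psi=I(u)\operatorname{Im}u$, with $I(u)=\int|1+\theta u|^{-2}dm$. For each channel restrict this integral to $t-b<|b+u|$. In that range $|t+u|\le2|b+u|$ and $t\le3|b+u||u|/\operatorname{Im}u$. It follows that
$$
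\sigma(u)\le6\pi\,I(u)\,|u|/\operatorname{Im}u .
\tag{S4}
$$
Together with (S3), this gives
$$
|z/u-\Psi(u)|\le (C/\Lambda)\operatorname{Im}\Psi(u).
\tag{S5}
$$

Take $z=iy$. By (S5), $\operatorname{Im}(z/u)>0$, so $\operatorname{Re}u>0$. Then $\arg\phi_\theta\in[0,\arg u]$ and $|u|/(1+|u|)\le|\phi_\theta|\le|u|$. Comparing arguments and moduli in (S5) gives
$$
\frac\pi5\le\arg u(iy)<\frac\pi2,\qquad |u(iy)|\ge\sqrt y,\qquad \frac{|u(iy)|^2}{1+|u(iy)|}\le Cy .
\tag{S6}
$$
On the imaginary axis $\Lambda$ increases from $0$ to $\infty$. At the height $y_*$ where $\Lambda=\Lambda_0$, Eq. (S6) gives $\Lambda_0\ge y_*^{5/2}\sin(\pi/5)$. Hence (S6) holds for all $y\ge y_0$, with an absolute constant $y_0\ge1$.

In particular, $u(iy_0)$ lies in a fixed compact subset of $\mathbb C_+$. So does $-R_n(iy_0)$ when $b_n$ is bounded. These functions therefore form normal families whose limits are Pick functions.

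### B. Expansion at large $b$

On compact subsets of $\mathbb C_+$, $w$ and its derivatives are uniformly bounded. Repeated substitution in (S2) gives, for every $k_0$ and uniformly in $b\ge1$,
$$
R=\sum_{k<k_0}b^{-k-1/2}\mathcal L_k+O(b^{-k_0-1/2}).
\tag{S7}
$$
The $\mathcal L_k$ are the Gel'fand–Dikii differential polynomials in $u$ [8]. Define
$$
\mathcal J_\lambda=\partial_z^3-4(u+\lambda)\partial_z-2u' .
$$
Differentiating (6) gives $\mathcal J_bR=0$. Hence $4\mathcal L_{k+1}'=\mathcal J_0\mathcal L_k$, and
$$
\mathcal L_0=\frac12,\quad \mathcal L_1=-\frac u4,\quad \mathcal L_2=\frac{3u^2-u''}{16},\quad
\mathcal L_3=-\frac{10u^3-10uu''-5u'^2+u''''}{64}.
$$

The functions $V_n=2b_n-4b_n^{3/2}R_n$ are Pick functions, equal to $u+O(1/b_n)$ on compact sets. Being uniformly bounded at $iy_0$, they satisfy
$$
|u|,\ |V_n|\le C(1+|z|^2)/y .
\tag{S8}
$$

### C. Large discs

Let $\mathbb D_y=\{|z-iy|\le\vartheta y\}$, with $\vartheta$ small and fixed and $y\to\infty$. By (S1), $u(z)/u(iy)=1+O(\vartheta)$ on $\mathbb D_y$. Equations (S4)–(S6) then give, on this disc,
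$$
F(u)=z+o(y),\qquad \int|\phi_\theta(u)|^2dm\le C|u\Psi(u)|\le Cy,\qquad \sigma(u)\le \frac{Cy}{|u|^2}.
\tag{S9}
$$

Let $\tilde u$ belong to a second Pick solution with the same $p$. We have the identity
$$
u\,\frac{F(u)-F(\tilde u)}{u-\tilde u}=F(u)+\int\phi_\theta(u)\phi_\theta(\tilde u)\,dm .
\tag{S10}
$$
The integrand has argument in $[0,\pi+O(\vartheta)]$. By (S9) and the Cauchy–Schwarz inequality, the right side has imaginary part at least $y/2$ and modulus at most $Cy$.

For $\tilde u=u$ this gives $|F'(u)|\le Cy/|u|$. Cauchy's estimate applied to (S9) gives $F'(u)u'=1+o(1)$ at $z=iy$. Therefore
$$
|u'(iy)|\ge c\,|u(iy)|/y .
\tag{S11}
$$

## II. Continuation to real energies

Let $p$ be a finite wire. By (18), $u$ and $V_n$ are meromorphic in the plane. Fix $\xi_0>0$ and consider vertical lines with $|\operatorname{Re}z|\le\xi_0$, starting at $y=1$. Constants may now depend on $\xi_0$. We show that $u$ is uniformly bounded on a rectangle
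$$
|\operatorname{Re}z|\le\xi_0,\qquad -c\le y\le1 .
\tag{S12}
$$

### A. One channel

We first claim that $|V|\le Cb$ for $0<y\le1$. For $y\ge1/b$ this is (S8).

At $y=1/b$, Eq. (S1) shows that the $k$-th derivative of $2b-V$ is $O(b^{k+1})$. Let $\psi_1,\psi_2$ solve $\psi''=(u+b)\psi$, with $(\psi,\psi')=(1,0)$ and $(0,b)$ at that point. Since $\mathcal J_b(2b-V)=0$, the function $2b-V$ is a combination of $\psi_1^2,\psi_1\psi_2,\psi_2^2$ with coefficients $O(b)$.

Below that point $|u+b|\le C/y$. The Volterra equation for $\psi_i$ therefore has a kernel bounded by $C(y'-y)/y'\le C$, so the $\psi_i$ are bounded. This proves the claim. Combining it with (S8),
$$
|V_n|\le C\min(b_n,1/y)\le C\sqrt{b_n/y}.
\tag{S13}
$$

### B. All channels

Put $D_n=V_n'-u'+2/b_n$ and $X_n=4uV_n'+2u'V_n-8$. The derivatives of (6) and (7) become
$$
V_n'''=4b_nD_n+X_n,\qquad \sum_np_nb_nD_n=0 .
\tag{S14}
$$
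With the norm $\|X\|^2=\sum_np_n|X_n|^2$, define
$$
\mathcal M=\|V'\|,\qquad \mathcal E^2=\|V''\|^2+4\|\sqrt b\,D\|^2 .
$$
Both are uniformly bounded at $y=1$, by (S7).

Along a vertical line $d/dy=i\,d/dz$. In $d\mathcal E^2/dy$, the terms $8b_n\operatorname{Re}\,i(\overline{V_n''}D_n+\overline{D_n}V_n'')$ vanish. The terms containing $u''$ sum to zero by the constraint in (S14). Hence
$$
|d\mathcal E/dy|\le\|X\|,\qquad |d\mathcal M/dy|\le\mathcal E,\qquad |u'|\le\mathcal M+\mathcal E+2 .
\tag{S15}
$$

Write $u'V_n=(V_n'-D_n+2/b_n)V_n$. Equations (S8) and (S13) give
$$
\|X\|\le C\big(\mathcal M/y+\mathcal E/\sqrt y+1\big).
$$
Thus $\mathcal Q=1+\mathcal E+\mathcal M/\sqrt y$ satisfies
$$
-\frac{d\mathcal Q}{dy}\le\Big(\frac C{\sqrt y}+\frac1{2y}\Big)\mathcal Q ,
$$
and so $\mathcal Q\le C/\sqrt y$. This is integrable, so $|u|$ and $\|V\|$ stay bounded down to $y=0$.

Now let $\mathcal N=1+|u|+\|V\|+\mathcal M+\mathcal E$. From (S15) and the definition of $X_n$,
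$$
|d\mathcal N/dy|\le C(1+|u|+\|V\|)\,\mathcal N .
$$
For $y>0$ the coefficient is bounded, so $\mathcal N\le C$ down to $y=0$. For $y<0$ the right side is at most $C\mathcal N^2$, so $\mathcal N$ stays bounded down to $y=-c$. This proves the bound on (S12), and excludes zeros of $K$ there.

### C. The expansion near the real axis

Equation (S7) extends to a slightly smaller rectangle. Indeed, its remainder $e$ solves
$$
\mathcal J_be=-4b^{-k_0+1/2}\mathcal L_{k_0}' ,
$$
with initial data $O(b^{-k_0-1/2})$ at $y=1$. For solutions of $\psi''=(u+b)\psi$, the quantity $b|\psi|^2+|\psi'|^2$ changes along vertical lines at a relative rate of at most $|u|/\sqrt b$. Products of such solutions span the kernel of $\mathcal J_b$. Variation of constants therefore loses only a fixed power of $b$. Since $k_0$ is arbitrary, (S7) follows.

## III. Existence and uniqueness

We use a consequence of the Ahlfors–Heins theorem [17]:

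**(AH)** *Let $H$ be holomorphic and polynomially bounded in a half-plane. If $\log|H(z)|/|z|\to-\infty$ along a curve tending to infinity nontangentially, then $H\equiv0$.*

### A. Uniqueness

Take two Pick solutions with the same $p$. By (S9) and (S10), $\tilde u=u(1+o(1))$ on $\mathbb D_y$. Put
$$
\Omega(z)=\max\big(|u-\tilde u|,\ \sup_n|w_n-\tilde w_n|\big),
$$
and let $\Omega^*(z)$ be its supremum over the unit disc about $z$.

On $\mathbb D_y$ the derivatives $w',w''$ are bounded, and $|b+u|\asymp b+|u|\ge c\sqrt y$. The second form of (S2) and Cauchy's estimates give
$$
|\delta_n-\tilde\delta_n|\le C\Omega^*/|b_n+u| .
$$
Equation (7) can be written as
$$
z=F(u)-\frac{p_0u''}8+\sum_n\big[(b_n+u-\delta_n)^{-1/2}-(b_n+u)^{-1/2}\big].
$$
Subtracting the two versions gives $|F(u)-F(\tilde u)|\le C\sigma(u)\Omega^*$. By (S9) and (S10), $|u-\tilde u|\le C\Omega^*/|u|$. Altogether,
$$
\Omega\le Cy^{-1/2}\,\Omega^* .
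$$

We have $\Omega\le Cy$ on $\mathbb D_y$, and we may iterate $\lfloor\vartheta y\rfloor$ times. Thus $\Omega(iy)\le e^{-cy\log y}$. Applying (AH) on $\operatorname{Im}z>1$ gives $u=\tilde u$ and $w_n=\tilde w_n$. Hence $R_n=\tilde R_n$.

### B. Existence

Given $p\in\nabla$, define finite wires by
$$
p^{(k)}_n=(1-1/k)\,p_n+c_k,\qquad n\le k,
\tag{S16}
$$
where $c_k\in(0,1/k]$ makes the sum equal to one. Then $p^{(k)}\to p$. Write (7) as
$$
8z=3u^2-u''+16\sum_nr_n,\qquad r_n=R_n-\sum_{l\le2}b_n^{-l-1/2}\mathcal L_l .
$$
By (S7), $r_n=O(p_n^{7/5})=O(n^{-7/5})$.

By Sec. I A, a subsequence of the solutions converges locally uniformly in $\mathbb C_+$. Dominated convergence shows that the limit is a Pick solution for $p$. By uniqueness the whole sequence converges. By Sec. II and Vitali's theorem, it also converges inside each rectangle (S12), so $u_p$ is analytic across the real axis.

### C. The point $p=0$

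The equation $u''=3u^2-8z$ has a tritronquée solution $\tilde u$ with $\tilde u\sim\sqrt{8z/3}$ in closed subsectors of $-2\pi/5<\arg z<6\pi/5$ [18]. It is holomorphic and polynomially bounded in some half-plane $y>y_1$.

The difference obeys $(u_0-\tilde u)''=3(u_0+\tilde u)(u_0-\tilde u)$, and $|u_0+\tilde u|\ge c\sqrt y$ on $\mathbb D_y$. The iteration of Sec. III A and (AH) give $u_0=\tilde u$. This completes the proof of (i).

## IV. Variation of the thresholds

Set $T=1$. For arbitrary positive $b_1,\dots,b_N$, let
$$
\varepsilon=\tfrac12\sum_nb_n^{-3/2},\qquad z_0=\sum_nb_n^{-1/2},\qquad \mu=\varepsilon^{2/3}.
$$
Take the thresholds $a_n=\mu b_n$, for which $U_*=0$, and define
$$
u(z)=\mu^{-1}U\big(\mu^{-1/2}(z+z_0)\big).
$$
This agrees with (5) when $\sum_nb_n^{-5/2}=1$.

By (18), $\partial U/\partial a_n=-2\partial_sg_n$. At fixed $\mu$ and $z_0$, the derivative of $u$ in $b_n$ is therefore $-2R_n'$. At fixed $b$ and $z_0$,
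$$
\mu\,\partial_\mu u=-u-\tfrac12(z+z_0)u'-2\sum_nb_nR_n'=-4\varepsilon\mathcal L_2' .
$$
The last step uses $4b_nR_n'=\mathcal J_0R_n$ and $2\sum_nR_n=z+z_0-\varepsilon u$.

Now $\partial z_0/\partial b_n=-\frac12b_n^{-3/2}$ and $\partial\log\mu/\partial b_n=-b_n^{-5/2}/(2\varepsilon)$. The three contributions add up to
$$
\frac{\partial u}{\partial b_n}=-2\big(R_n-b_n^{-3/2}\mathcal L_1-b_n^{-5/2}\mathcal L_2\big)'=-2r_n' .
$$
With $p_n=b_n^{-5/2}$, Eq. (S7) gives, at every point with $\sum_np_n=1$,
$$
\frac{\partial u}{\partial p_n}=\frac45\Big[\mathcal L_3'+p_n^{2/5}\mathcal L_4'+O(p_n^{4/5})\Big].
\tag{S17}
$$
By Secs. I and II, this holds uniformly on a complex neighbourhood of $\mathcal K$.

Integrate (S17) along the segment from $q^{(k)}$ to $p^{(k)}$, defined by (S16). The $\mathcal L_3'$ term drops out because $\sum_ndp_n=0$. Each $p_n$ is monotone along the segment, so the rest is at most $C\sum_n|(p_n^{(k)})^{7/5}-(q_n^{(k)})^{7/5}|$. Letting $k\to\infty$ proves (ii).

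Now take $q=0$. By (ii), $u=u_0+O(\chi)+o(1)$ along the whole segment as $k\to\infty$. We may therefore evaluate $\mathcal L_4'$ at $u_0$, with an error $O(\chi^2)$. Since $\chi^2\le\sum_np_n^{9/5}$, we obtain (9) with $v=\frac47\mathcal L_4'[u_0]$.

On Painlevé I one has $\mathcal L_2=z/2$, $h'=u_0$ and $\mathcal L_3=-(h+zu_0)/4$. The recursion then gives
$$
4\mathcal L_4'=\mathcal J_0\mathcal L_3=10z-u_0^2+\tfrac12hu_0' ,
$$
which is the stated $v$.

Finally, the tritronquée expansion $u_0=\sqrt{8z/3}-1/(24z^2)+O(z^{-9/2})$ yields
$$
v=\frac{10z}9+\frac{5\sqrt{8z/3}}{288\,z^2}+O(z^{-4}).
$$
Its imaginary part is nonzero for large negative $z$. This proves (iv).

## V. Distinct weights give distinct profiles

For $\lambda\in\mathbb C\setminus\{b_n\}$ define
$$
\mathcal A_p(z,\lambda)=p_0(2\lambda-u)+\sum_np_n\frac{2\lambda-V_n}{1-\lambda/b_n}.
$$
The $n$-th term equals $4R_n/(b_n-\lambda)-2b_n^{-3/2}$. Using $\mathcal J_\lambda R_n=4(b_n-\lambda)R_n'$ and the derivative of (7), we find $\mathcal J_\lambda\mathcal A_p=8$.

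Suppose that $u_p=u_q=u$. Then $\mathcal B=\mathcal A_p-\mathcal A_q$ satisfies $\mathcal J_\lambda\mathcal B=0$, so
$$
k(\lambda)=4(u+\lambda)\mathcal B^2+\mathcal B'^2-2\mathcal B\mathcal B''
$$
is independent of $z$. Evaluating it at $z=i$ shows that $k$ is meromorphic in $\lambda$, and is holomorphic and $O(1+|\lambda|^3)$ for $|\arg(-\lambda)|\le3\pi/4$.

We claim that $k\equiv0$. Take $\lambda=-u(iy)$ with $y$ large. By (S6), $\sqrt y\le|\lambda|\le Cy$. By (S1) and (S11), on a disc of radius $cy$ about $iy$, the ratio of $u(z)+\lambda$ to $u'(iy)(z-iy)$ lies within $1/2$ of one. Write $\mathcal J_\lambda\mathcal B=0$ as
$$
4\sqrt{u+\lambda}\,\big(\sqrt{u+\lambda}\;\mathcal B\big)'=\mathcal B'''
$$
and integrate radially from $iy$. On each concentric subdisc this gives
$$
\max|\mathcal B|\le\frac{Cy}{|\lambda|}\max|\mathcal B'''| .
$$

By Cauchy's estimate, reducing the radius by $C(y/|\lambda|)^{1/3}$ therefore reduces $\max|\mathcal B|$ by a factor $e$. This can be done $cy^{2/3}|\lambda|^{1/3}\ge c'|\lambda|$ times. Initially $|\mathcal B|\le Cy\le C|\lambda|^2$, by (S8). Hence $k(\lambda)=O(e^{-c|\lambda|})$ along the curve $\lambda=-u(iy)$. Applying (AH) in the variable $(-\lambda)^{2/3}$ proves the claim.

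Let a value $b$ occur $\ell$ times for $p$ and $\tilde\ell$ times for $q$. The coefficient of $(b-\lambda)^{-2}$ in $k$ is
$$
16\big[4(u+b)\hat R^2+\hat R'^2-2\hat R\hat R''\big],
$$
where $\hat R$ is the sum of the $\ell$ corresponding $R_n$ minus the sum of the $\tilde\ell$ corresponding $\tilde R_n$. As $z=iy\to i\infty$, each of these functions is asymptotic to $\frac12(u+b)^{-1/2}$, and the derivative terms vanish by (S1). The coefficient is thus $16(\ell-\tilde\ell)^2$. Since $k\equiv0$, we get $\ell=\tilde\ell$ for every $b$, and so $p=q$.

It remains to exclude rescaled solutions of Painlevé I. Suppose that $u=u_p$ obeys
$$
z=c_2u^2+c_1u+c_0+c_3u''
$$
with real coefficients and $c_2\ne0$. By (S1) and (S6), $|u|\asymp\sqrt y$ on $\mathbb D_y$ and $\arg u(iy)\to\pi/4$. By (S3), $F(u)$ differs from a quadratic polynomial by $O(|u|^{-3})$ on $u(\mathbb D_y)$.

By (S1) and (S11), this set contains a disc of radius $c|u(iy)|$ about $u(iy)$. Hence $F'''(u(iy))=O(|u|^{-6})$. On the other hand,
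$$
F'''(u)=-\frac{15}8\sum_n(b_n+u)^{-7/2},
$$
and these terms lie in a sector of opening $7\pi/8+o(1)<\pi$. If $p_1>0$, the sum therefore has modulus at least $c|b_1+u|^{-7/2}$, a contradiction. This completes the proof of (iii).
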